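\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Nonsingular uniformly expanding universes are closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a globally hyperbolic spacetime is spatially closed, with finite fundamental group, if it satisfies the null energy condition, is past causally geodesically complete, and has one Cauchy hypersurface on which areas expand at a rate bounded away from zero. Equivalently, we obtain a Hawking type singularity theorem for open universes without the strong energy condition. We assume no symmetry, deceleration, trapped surface or asymptotic condition, and the hypersurface need not be complete. The main tool is a Bonnet-Myers type bound, with optimal constant, for the length of timelike curves, which uses the Ricci curvature in null directions only.
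\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C50, 83C75, 83F05}

\section{Introduction}

When does the expansion of the universe force space to be closed? For models without symmetry, closure has been studied through Bonnet-Myers theorems on a time slice by Galloway, Khuri and Woolgar \cite{GKW} and by Catino and Roncoroni \cite{CR}. The criterion of \cite{CR} requires a deceleration parameter larger than $1/2$, so it does not apply to an accelerating universe. The Friedmann-Lema\^itre-Robertson-Walker (FLRW) models obey a second criterion, which is insensitive to acceleration: a model that satisfies the null energy condition, expands at some time and has no past singularity must have positive spatial curvature. Here we show that the resulting closure statement holds without any symmetry. We first prove a Bonnet-Myers type estimate under the null energy condition, and then derive the closure result from it.

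\subsection{A Bonnet-Myers type result under the null energy condition}

Throughout, $(X^{n+1},\gamma)$, $n\geq2$, is a smooth, connected, globally hyperbolic spacetime and $M^n\subset X$ is a smooth spacelike Cauchy hypersurface. We write $g$ for the induced metric, which is \emph{not} assumed to be complete, $\nabla$ for its connection and $\nu$ for the future unit normal. The second fundamental form is $K(v,w)=\gamma(D_v\nu,w)$, where $D$ is the connection of $\gamma$, so that $K>0$ means expansion. The \emph{null energy condition} is
\begin{equation}\label{NEC}
\Ric_\gamma(k,k)\geq0\qquad\text{for all null vectors }k.
\end{equation}
If $P\subset T_xM$ is a hyperplane, $\tr_P$ denotes the trace of a bilinear form restricted to $P$. As usual, $I^\pm$ and $J^\pm$ are the chronological and causal future and past. For $q\in I^-(M)$ we put
$$
B_q:=J^+(q)\cap M,
$$
which is a compact set. Finally, $\omega_{n-1}$ is the area of the unit sphere $\Sph^{n-1}$.

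The classical bounds on the length of timelike curves come from the focusing of timelike geodesics, and need a lower bound on $\Ric_\gamma$ in timelike directions. Our first result replaces this by a differential inequality for a function on $M$.

\begin{theorem}\label{t-BM}
Assume \eqref{NEC}. Let $p\in I^-(M)$, $\mu>0$ and $u\in C^\infty(M)$ be such that
\begin{equation}\label{hyp}
\tr_PK\geq(n-1)\mu,\qquad \tr_P\nabla^2u>(n-1)\mu\,|\nabla u|
\end{equation}
for every hyperplane $P$ at every point of $B_p\cap\{u>0\}$. Let $q\in I^+(p)\cap I^-(M)$ and suppose that
$$
W(q):=\Vol_\gamma\big(J^+(q)\cap J^-(\{u>0\})\big)
$$
is positive. Then the length $T$ of any timelike curve from $p$ to $q$ satisfies
\begin{equation}\label{bound}
T\leq\frac1{2\mu^2}\left(\frac{\omega_{n-1}}{2n(n-1)\,\mu^2\,W(q)}\right)^{\frac1{n-1}}.
\end{equation}
\end{theorem}

The constant cannot be improved. Take the Milne model $-dt^2+t^2g_{\mathbb H^n}$, $t>0$, with $M=\{t=1\}$, $\mu=1$ and $u=\cosh r$, where $r$ is the distance from a point of $\mathbb H^n$. If $q$ lies at time $\tau$, then
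$$
W(q)=\omega_{n-1}\int_\tau^1t^n\int_0^{\log(t/\tau)}\sinh^{n-1}r\,dr\,dt\sim\frac{\omega_{n-1}}{2n(n-1)(2\tau)^{n-1}}\qquad\text{as }\tau\to0.
$$
So the right-hand side of \eqref{bound} is asymptotic to $\tau$, the supremum of the lengths of timelike curves ending at $q$.

The proof compares $W$ with the area $A$ in which the light cone of $q$ cuts $\{u>0\}$. A Heintze-Karcher type inequality and a linear isoperimetric inequality give $W\leq CA$. On the other hand, as $q$ moves to the past, $W$ grows per unit proper time by at least $cA^{n/(n-1)}$. Hence $W$ would become infinite in finite time, which global hyperbolicity forbids. Each ingredient has antecedents. For Heintze-Karcher inequalities, including a version along null hypersurfaces, see \cite{HK,WWZ}. For area comparison on light cones see \cite{CCM,Gr}. The volume between nearby light cones was used by Borde and Vilenkin \cite{BV}.

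\subsection{Closure and singularity theorems}

The number $\tr_PK$ is the logarithmic rate at which an area element tangent to $P$ grows when $M$ is moved along $\nu$. This leads to the following definition.

\begin{definition}
The \emph{areal Hubble parameter} of $M$ at $x$ is
$$
\hh(x):=\frac1{n-1}\min\big\{\tr_PK:\ P\subset T_xM\text{ a hyperplane}\big\}.
$$
We say that $M$ is \emph{uniformly expanding} if $\inf_M\hh>0$.
\end{definition}

Thus $\hh$ is the average of the $n-1$ smallest principal curvatures. In a FLRW model it is the usual Hubble parameter. For $n\geq 3$, a uniformly expanding hypersurface may contract in some directions. Our main result is the following.

\begin{theorem}\label{t-main}
Let $(X,\gamma)$ be a globally hyperbolic spacetime that satisfies \eqref{NEC} and has a uniformly expanding Cauchy hypersurface $M$. Then at least one of the following holds:
\begin{itemize}
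\item[$a)$] $M$ is compact and has finite fundamental group;
\item[$b)$] $X$ is past null geodesically incomplete;
\item[$c)$] every past directed timelike curve issuing from a point of $X$ has finite length.
\end{itemize}
In particular, if $X$ is past causally geodesically complete, then $a)$ holds.
\end{theorem}

It is enough that the expansion take place near infinity, and in one end only. The rest of $M$ is then arbitrary, and may contain collapsing regions or black holes.

\begin{theorem}\label{t-end}
Let $(X,\gamma)$ be a globally hyperbolic, past causally geodesically complete spacetime satisfying \eqref{NEC}, and let $M$ be a smooth spacelike Cauchy hypersurface. If $E\subset M$ is an open set with compact boundary and noncompact closure, then $\inf_E\hh\leq0$.
\end{theorem}

We now restate the hypotheses in cosmological terms. Let $n=3$, and suppose that the Einstein equation holds with stress-energy tensor $\mathcal T$ and cosmological constant $\Lambda$. Then \eqref{NEC} says that $\mathcal T(k,k)\geq0$ for null $k$. It holds for every $\Lambda$, for perfect fluids with $\rho+p\geq0$, and for minimally coupled scalar fields with any potential. Let $H=\tr K$, let $\mathring K$ be the traceless part of $K$, and let $R_g$ be the scalar curvature of $g$. Where $H>0$, define the \emph{normalized shear} $\Sigma\geq0$ by $\Sigma^2=3|\mathring K|^2/(2H^2)$. The Gauss equation reads
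$$
1-\Sigma^2=\frac{3\,\mathcal T(\nu,\nu)}{H^2}+\frac{3\Lambda}{H^2}-\frac{3R_g}{2H^2}.
$$
So $1-\Sigma^2$ is the sum of the density parameters of matter, vacuum energy and curvature. In a FLRW model $\Sigma=0$.

\begin{corollary}\label{cor}
Let $(X^4,\gamma)$ be a globally hyperbolic, past causally geodesically complete spacetime satisfying \eqref{NEC}. If a smooth spacelike Cauchy hypersurface $M$ has
$$
\inf_MH>0\qquad\text{and}\qquad\sup_M\Sigma<1,
$$
then $M$ is compact and diffeomorphic to a quotient of $\Sph^3$.
\end{corollary}

Let us compare these statements with earlier work. Hawking's theorem \cite[Theorem 14.55A]{ON} gives $c)$ from $\inf_M\tr K>0$. It needs the strong energy condition, which fails during inflation and whenever a positive $\Lambda$ dominates. Under \eqref{NEC} alone, the closest result is due to Galloway and Ling \cite{GL}, following Andersson and Galloway \cite{AG}. They show that a \emph{compact} three-dimensional Cauchy hypersurface with $K>0$ is a spherical space unless $b)$ holds. There $K>0$ can be relaxed to $\hh>0$ \cite{GL2}, and the borderline case is studied in \cite{LRSS}. In the compact three-dimensional case these results are stronger than ours, since they do not need alternative $c)$. The point of Theorem \ref{t-main} is that compactness becomes a conclusion.

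For noncompact $M$, the earlier results known to us need a further hypothesis. Penrose's theorem \cite{Pen,Haw} and its extension by Vilenkin and Wall \cite{VW} assume a closed trapped surface. Uniform expansion does not provide one: the Milne model is an open subset of Minkowski space and contains none. Borde and Vilenkin \cite{BV} assume that the difference of the pasts of two points has finite volume. The theorem of Borde, Guth and Vilenkin \cite{BGV} needs no energy condition, but assumes expansion on average over the whole past of a geodesic. Kinney \cite{Kin} derives that assumption from \eqref{NEC} for shear-free geodesic foliations with nonpositive spatial curvature, and explains why the derivation fails in general. With symmetry, Burwig and Easson \cite{BE} treat the FLRW models, even under an averaged energy condition, and Garcia-Saenz, Hua and Sherif \cite{GHS} treat the Bianchi I models.

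\begin{remark}\label{r-sharp}
The following examples show the role of each hypothesis.
\begin{enumerate}
\item The Nariai metric $-dt^2+\cosh^2t\,dx^2+g_{\Sph^2}$ on $\RR^2\times\Sph^2$ is Einstein, globally hyperbolic and complete. On the noncompact slice $t=1$ the principal curvatures are $\tanh1,0,0$. So $H$ is a positive constant, $\hh\equiv0$ and $\Sigma\equiv1$. Hence $\hh$ cannot be replaced by the mean curvature, and the constant $1$ in Corollary \ref{cor} is optimal.
\item In Minkowski space, the graph $t=\frac12\sqrt{1+|x|^2}$ is a Cauchy hypersurface with $K>0$, but it is not uniformly expanding. The hyperboloid $t=\sqrt{1+|x|^2}$ is uniformly expanding, but it is not Cauchy.
\item The metric $-dt^2+\cosh^2t\,g_{\RR^n}$ is globally hyperbolic and complete, and has uniformly expanding slices. It violates \eqref{NEC}.
\item The metric $-dt^2+e^{2t}g_{\RR^n}$ satisfies the hypotheses of Theorem \ref{t-main}, and only $b)$ holds.
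\item If $(N^n,g_N)$ is complete with $\Ric\geq(n-1)g_N$, then $-dt^2+\cosh^2t\,g_N$ is globally hyperbolic, causally geodesically complete and satisfies \eqref{NEC}. Its slice $t=1$ is uniformly expanding. So every spherical space form occurs in Corollary \ref{cor}, and Theorem \ref{t-main} contains the topological conclusions of the classical Bonnet-Myers theorem.
\end{enumerate}
We do not know whether alternative $c)$ can be omitted.
\end{remark}

To deduce Theorems \ref{t-main} and \ref{t-end} from Theorem \ref{t-BM}, we show that null completeness of an open universe produces the function $u$. The construction combines Penrose's argument with the notion of core from the theory of $p$-plurisubharmonic functions of Harvey and Lawson \cite{HL}. Related links between mean convex functions, minimal hypersurfaces and isoperimetric inequalities are found in \cite{Gro,Wh}.

\section{The length estimate: proof of Theorem \ref{t-BM}}\label{s-BM}

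From now on \eqref{NEC} is in force and $m:=n-1$. For $x\in M$ and a unit vector $e\in T_xM$, we write
$$
\sigma_{x,e}(s):=\exp_x\big(-s(\nu+e)\big)
$$
for the corresponding past directed null geodesic, wherever it is defined. We use the following standard facts; see \cite[Chapters 10 and 14]{ON}, \cite[Chapters 4 and 6]{HE} and \cite{BS}.

\begin{itemize}
\item[(F1)] Every inextendible causal curve meets $M$ exactly once. There is a diffeomorphism $X\cong\RR\times M$ under which $M=\{0\}\times M$ and the lines $\RR\times\{x\}$ are timelike. The causal relation is closed, and $J^+(C)\cap J^-(M)$ is compact for compact $C\subset X$. Consequently $J^-(S)$ is closed for every closed $S\subset M$.

\item[(F2)] Let $N$ be a point or a spacelike submanifold. Suppose that $z\notin N$ is reached from $N$ by a causal curve, but by no timelike curve with the same time orientation. Then that curve is, up to parametrization, a null geodesic normal to $N$, with no focal points of $N$ before $z$.

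\item[(F3)] Consider the null geodesics issuing from a point, or one of the two families normal to a spacelike submanifold of codimension two. Along one of them, let $J_1,\dots,J_m$ be the Jacobi fields given by the $m$ parameters of the family, and let $j=\sqrt{\det\gamma(J_a,J_b)}$ be the area density. By the Raychaudhuri equation and \eqref{NEC}, $j^{1/m}$ is a concave function of the affine parameter up to the first focal point.
\end{itemize}

We also need a formula for Jacobians. Let $\Phi(t,y,s)$, $y\in\RR^m$, be a smooth family of null geodesics with affine parameter $s$. Put $k=\partial_s\Phi$, $Y=\partial_t\Phi$ and $J_a=\partial_{y_a}\Phi$. The products $\gamma(Y,k)$ and $\gamma(J_a,k)$ do not depend on $s$. If the latter vanish, the Gram determinant of $k,Y,J_1,\dots,J_m$ equals $-\gamma(Y,k)^2j^2$. So the Jacobian of $\Phi$ with respect to $\Vol_\gamma$ is
\begin{equation}\label{jac}
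\operatorname{Jac}\Phi=|\gamma(Y,k)|\,j.
\end{equation}

\begin{lemma}\label{l-cone}
Let $\sigma=\sigma_{x,e}$ and $0<\lambda<\lambda'$, and suppose that $\sigma(\lambda')\notin I^-(x)$. Then there is a smooth function $b$ on a neighbourhood of $x$ in $M$ such that
$$
b(x)=0,\qquad\nabla b(x)=e,\qquad\{b<0\}\subset I^+(\sigma(\lambda)),
$$
and
$$
\tr_{e^\perp}\big(K+\nabla^2b\big)\leq\frac m\lambda\qquad\text{at }x.
$$
\end{lemma}

\begin{proof}
Put $z=\sigma(\lambda)$. By (F2), $\sigma|_{[0,\lambda]}$ contains no pair of conjugate points. Hence the future null geodesics from $z$ close to $\sigma$ form, near $x$, a smooth null hypersurface $\mathcal N\subset J^+(z)$. Write $\mathcal N=\{\beta=0\}$ with $d\beta_x=\gamma(\nu+e,\cdot)$, and let $b=\beta|_M$. Then $\nabla b(x)=e$. Since $d\beta_x(\nu)=-1$, the points near $x$ where $\beta<0$ lie in $I^+(\mathcal N)\subset I^+(z)$.

The quantity $\tr_{e^\perp}(K+\nabla^2b)$ is the expansion of $\{b=0\}$ in the null direction $\nu+e$. It therefore equals $j'(\lambda)/j(\lambda)$, where $j$ is the area density of the cone and the affine parameter is measured from $z$. As $j^{1/m}$ is concave and vanishes at $0$, this ratio is at most $m/\lambda$.
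\end{proof}

\begin{proof}[Proof of Theorem \ref{t-BM}]
Let $G=\{u>0\}$. For every $q'\in J^+(p)\cap I^-(M)$ we have $B_{q'}\subset B_p$, and we set
$$
W(q')=\Vol_\gamma\big(J^+(q')\cap J^-(G)\big),\qquad V(q')=\Vol_g(B_{q'}\cap G),
$$
$$
A(q')=\mathcal H^m(\partial B_{q'}\cap G).
$$
Here $\mathcal H^m$ is the Hausdorff measure of $(M,g)$. By (F1), $W$ and $V$ are finite. Summing \eqref{hyp} over the coordinate hyperplanes of an orthonormal frame, we see that $\Delta u>0$ on a neighbourhood of $B_p\cap G$.

\medskip
\noindent\emph{Step 1. We show that}
\begin{equation}\label{step1}
W(q')\leq\frac{V(q')}{2n\mu}.
\end{equation}
Let $z\in J^+(q')\cap J^-(G)$ with $z\notin M$. The maximum of $u$ on the compact set $B_z$ is positive, and it is attained at some $x\in B_{q'}\cap G$. Since $\Delta u>0$, no maximum point lies in the interior of $B_z$. In particular $x\notin I^+(z)$. By (F2), $z=\sigma_{x,e}(\lambda)$ for some unit vector $e$ and some $\lambda>0$.

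Apply Lemma \ref{l-cone} with the parameters $\lambda/2<\lambda$. It shows that, near $x$, the set $B_z$ contains a smooth domain with $x$ on its boundary and outer normal $e$ there. In this domain $u<u(x)$ and $\Delta u>0$. The tangential derivatives of $u$ vanish at $x$, and the Hopf boundary lemma gives $\partial_eu(x)>0$. Thus
$$
\nabla u(x)\neq0,\qquad e=\frac{\nabla u}{|\nabla u|}(x).
$$

Let $N$ be a small piece of the level set of $u$ through $x$. Then $z\notin I^-(N)$, for otherwise $u$ would have a maximum point in the interior of $B_z$. By (F2), $N$ has no focal point on $\sigma_{x,e}|_{[0,\lambda)}$. Let $j$ be the area density of the corresponding normal family, with $j(0)=1$. By \eqref{hyp},
$$
j'(0)=-\tr_{e^\perp}K-\frac{\tr_{e^\perp}\nabla^2u}{|\nabla u|}\leq-2m\mu .
$$
By (F3), it follows that $\lambda\leq1/(2\mu)$ and $j(\lambda)\leq(1-2\mu\lambda)^m$.

Now consider the smooth map
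$$
\Phi(y,s)=\exp_y\Big(-s\Big(\nu+\frac{\nabla u}{|\nabla u|}\Big)\Big),
$$
defined on an open subset of $\{\nabla u\neq0\}\times\RR$. We apply \eqref{jac}, obtaining the $J_a$ from an orthonormal basis of $T_xN$ and $Y$ from $e$. Since $|\gamma(e,\nu+e)|=1$, we find $\operatorname{Jac}\Phi(x,\lambda)=j(\lambda)$.

We have shown that every point of $J^+(q')\cap J^-(G)$ outside $M$ is the image of a pair $(x,\lambda)$ with
$$
x\in B_{q'}\cap G,\qquad 0<\lambda\leq\frac1{2\mu},\qquad \operatorname{Jac}\Phi(x,\lambda)\leq(1-2\mu\lambda)^m .
$$
The area formula gives
$$
W(q')\leq V(q')\int_0^{1/(2\mu)}(1-2\mu s)^m\,ds=\frac{V(q')}{2n\mu}.
$$

\medskip
\noindent\emph{Step 2. We show that}
\begin{equation}\label{step2}
m\mu\,V(q')\leq A(q').
\end{equation}
Every future null geodesic from $q'$ meets $M$ transversally, at a point that depends smoothly on its initial direction. By (F2), the set $\partial B_{q'}\subset J^+(q')\setminus I^+(q')$ is therefore contained in a smooth image of $\Sph^m$. Hence $\mathcal H^m(\partial B_{q'})<\infty$. So $B_{q'}$ has finite perimeter, and the Gauss-Green theorem \cite[Chapter 5]{EG} gives
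$$
\int_{B_{q'}}\dive Z\leq\int_{\partial B_{q'}}|Z|\,d\mathcal H^m
$$
for every smooth vector field $Z$ on $M$.

Let $\psi:\RR\to[0,1]$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$. For $\delta>0$ take
$$
Z=\psi(u)\frac{\nabla u}{\sqrt{|\nabla u|^2+\delta^2}}.
$$
Then $|Z|\leq1$, and both $Z$ and $\dive Z$ vanish outside $G$. At a point of $B_{q'}\cap G$, let $P$ be a hyperplane orthogonal to $\nabla u$. By \eqref{hyp},
$$
\dive Z\geq\psi(u)\,\frac{\delta^2\Delta u+|\nabla u|^2\tr_P\nabla^2u}{(|\nabla u|^2+\delta^2)^{3/2}}\geq m\mu\,\psi(u)\,\frac{|\nabla u|^3}{(|\nabla u|^2+\delta^2)^{3/2}}.
$$
Where $\Delta u>0$, the critical set of $u$ is locally contained in a smooth hypersurface, so it has measure zero. We let $\delta\to0$, and then let $\psi$ tend to the characteristic function of $(0,\infty)$. This proves \eqref{step2}.

\medskip
\noindent\emph{Step 3. Let $c:[0,T]\to X$ be a past directed timelike curve from $q$ to $p$, parametrized by proper time. We show that}
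\begin{equation}\label{step3}
W(c(t))\geq W(q)+\frac1{n\,\omega_m^{1/m}}\int_0^tA(c(\tau))^{n/m}\,d\tau\qquad\text{for }t\in[0,T].
\end{equation}
Choose a smooth orthonormal frame $E_1,\dots,E_n$ along $c$, orthogonal to $c'$. For $\theta\in\Sph^m\subset\RR^n$ put
$$
\Psi(\tau,\theta,s)=\exp_{c(\tau)}\Big(s\Big(-c'(\tau)+\sum_i\theta_iE_i(\tau)\Big)\Big).
$$
This future null geodesic meets $M$ at a parameter $\ell(\tau,\theta)>0$ and a point $x(\tau,\theta)$, both smooth in $(\tau,\theta)$. Define
$$
\Gamma_\tau=\big\{\theta\in\Sph^m:\ x(\tau,\theta)\in G\setminus I^+(c(\tau))\big\},
$$
$$
\Omega=\big\{(\tau,\theta,s):\ 0<\tau\leq t,\ \theta\in\Gamma_\tau,\ 0<s<\ell(\tau,\theta)\big\}.
$$
These are Borel sets.

Let $(\tau,\theta,s)\in\Omega$ and $z=\Psi(\tau,\theta,s)$. Then $z\in J^-(G)$ and $z\in J^+(c(\tau))\setminus I^+(c(\tau))$. For $\tau'<\tau$ we have $J^+(c(\tau'))\subset I^+(c(\tau))$. So $\tau$ is the first parameter for which $z\in J^+(c(\tau))$. In particular $z$ determines $\tau$, and
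$$
\Psi(\Omega)\subset\big(J^+(c(t))\setminus J^+(q)\big)\cap J^-(G).
$$
The point $z$ also determines $(\theta,s)$. Indeed, a second null geodesic from $c(\tau)$ to $z$ would give a broken null curve from $c(\tau)$ to $x(\tau,\theta)$, contrary to (F2). Thus $\Psi$ is injective on $\Omega$.

Let $j(s)=j(\tau,\theta,s)$ be the area density of the cone of $c(\tau)$ with respect to the round measure $d\theta$. Evaluating at $s=0$, we find $\gamma(\partial_\tau\Psi,\partial_s\Psi)=1$. By \eqref{jac},
\begin{equation}\label{shell}
W(c(t))-W(q)\geq\int_0^t\int_{\Gamma_\tau}\int_0^{\ell}j(s)\,ds\,d\theta\,d\tau .
\end{equation}
For $\theta\in\Gamma_\tau$ there is no conjugate point before $\ell$. So $j^{1/m}$ is concave on $[0,\ell]$, and it has value $0$ and derivative $1$ at $s=0$. Hence $j(s)\geq(s/\ell)^mj(\ell)$ and $j(\ell)^{1/m}\leq\ell$, which give
\begin{equation}\label{gen}
\int_0^\ell j(s)\,ds\geq\frac{\ell\,j(\ell)}n\geq\frac{j(\ell)^{n/m}}n .
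\end{equation}

The derivatives of the map $\theta\mapsto x(\tau,\theta)$ differ from the Jacobi fields $J_a(\ell)$ by multiples of the null tangent, which is orthogonal to them. So this map has Jacobian $j(\ell)$. By (F2), it maps $\Gamma_\tau$ onto a set containing $\partial B_{c(\tau)}\cap G$. The area formula and H\"older's inequality yield
\begin{equation}\label{holder}
A(c(\tau))\leq\int_{\Gamma_\tau}j(\ell)\,d\theta\leq\omega_m^{1/n}\left(\int_{\Gamma_\tau}j(\ell)^{n/m}\,d\theta\right)^{m/n}.
\end{equation}
Now \eqref{step3} follows from \eqref{shell}, \eqref{gen} and \eqref{holder}.

\medskip
\noindent\emph{Step 4. Conclusion.} By \eqref{step1} and \eqref{step2}, we have $A\geq2nm\mu^2W$ along $c$. The function $w(t)=W(c(t))$ is nondecreasing and finite on $[0,T]$. By \eqref{step3},
$$
w(t)\geq y(t):=W(q)+\kappa\int_0^tw^{n/m}\,d\tau,\qquad\kappa=\frac{(2nm\mu^2)^{n/m}}{n\,\omega_m^{1/m}} .
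$$
The function $y$ is positive and Lipschitz, and $y'\geq\kappa\,y^{1+1/m}$ almost everywhere. Therefore
$$
0<y(T)^{-1/m}\leq W(q)^{-1/m}-\frac{\kappa T}m,
$$
which gives \eqref{bound}.
\end{proof}

\section{Closure: proof of Theorems \ref{t-main} and \ref{t-end} and of Corollary \ref{cor}}\label{s-closure}

We begin with the causal part of Penrose's argument, in a form that applies to arbitrary closed sets with compact boundary.

\begin{lemma}\label{l-ray}
Suppose that $X$ is past null geodesically complete. Let $S\subset M$ be a nonempty closed set with compact boundary, such that $M\setminus S$ has noncompact closure. Then there are $x\in\partial S$ and a unit vector $e\in T_xM$ such that $\sigma_{x,e}(s)\notin I^-(S)$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Suppose not. The set $I^-(S)$ is open, and a past directed causal curve that enters it stays in it. By compactness there is $s_0$ such that $\sigma_{x,e}(s)\in I^-(S)$ for all $s\geq s_0$, all $x\in\partial S$ and all $e$. By (F1) and (F2), the set
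$$
F=J^-(\partial S)\setminus I^-(S)
$$
is closed and is covered by the segments $\sigma_{x,e}([0,s_0])$, $x\in\partial S$. Their union is compact by completeness, so $F$ is compact.

Let $\pi:X\cong\RR\times M\to M$ be the projection and let $O=\pi(I^-(S))$, an open set. We claim that $O=S\cup\pi(F)$. The inclusion $\supset$ holds because the fibres of $\pi$ are timelike. Conversely, let $y\in O\setminus S$. Then $y\notin J^-(S)$, so the fibre through $y$ contains a point $z\in I^-(M)$ of $\partial I^-(S)=J^-(S)\setminus I^-(S)$. By (F2), a causal curve from $z$ to $S$ cannot end in the interior of $S$, since no null vector is normal to $M$. Hence $z\in F$, and the claim follows.

Thus $O$ is open, closed and nonempty. Since $M$ is connected, $M\setminus S\subset\pi(F)$. This contradicts the hypothesis, because $\pi(F)$ is compact.
\end{proof}

Given $\mu>0$, for a smooth function $u$ on an open subset of $M$ we put
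$$
\LL u:=\min_P\tr_P\nabla^2u-m\mu\,|\nabla u|,
$$
where the minimum is over tangent hyperplanes. The function $\LL u$ is continuous. Moreover, $\LL(u+v)\geq\LL u+\LL v$ and $\LL(au)=a\LL u$ for constants $a\geq0$. If $\chi$ is smooth, convex and nondecreasing, then $\LL(\chi(u))\geq\chi'(u)\LL u$.

\begin{proposition}\label{p-u}
Suppose that $X$ is past null geodesically complete. Let $E\subset M$ be an open set with compact, possibly empty, boundary and noncompact closure, and assume that $\hh>\mu>0$ on $E$. Then for every compact set $C\subset M$ there is a smooth function $u\geq0$ on $M$ such that
\begin{equation}\label{class}
u=0\ \text{ on }M\setminus E,\qquad\LL u>0\ \text{ on }C\cap\{u>0\},
\end{equation}
and such that:
\begin{itemize}
\item[$(i)$] if $E=M$, then $u>0$ on $C$;
\item[$(ii)$] if $E\neq M$, then $u>0$ on $C\cap I^+(\sigma_{x,e}(1))$ for some $x\in\partial E$ and some unit vector $e\in T_xM$.
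\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the set of smooth nonnegative functions on $M$ that satisfy \eqref{class}. It contains $0$. Every $u\in\mathcal G$ has $\LL u\geq0$ on all of $C$, since its zeros are minimum points.

By the Lindel\"of property, there are countably many $u_i\in\mathcal G$ whose positivity sets cover the positivity set of every element of $\mathcal G$. Choose $a_i>0$ so small that $u=\sum_ia_iu_i$ converges in $C^\infty_{\rm loc}$. On $C$ we have $\LL u\geq a_i\LL u_i$ for every $i$, so $u\in\mathcal G$. By construction,
\begin{equation}\label{max}
\text{every element of $\mathcal G$ vanishes wherever $u$ does.}
\end{equation}

Consider the closed set
$$
S=(M\setminus E)\cup\big(C\cap\{u=0\}\big).
$$
Its boundary lies in $\partial E\cup C$, and its complement contains $E\setminus C$. If $S=\emptyset$, then $E=M$ and $(i)$ holds. Otherwise Lemma \ref{l-ray} gives a geodesic $\sigma=\sigma_{x,e}$, with $x\in\partial S$, that never enters $I^-(S)$.

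We claim that $x\notin E$. Granting this, $x\in\partial E$, because $\partial S\subset\overline E$. Then $E\neq M$, and $(ii)$ holds because $I^+(\sigma(1))\cap S=\emptyset$. So it only remains to prove the claim.

Suppose that $x\in E$. Then $u(x)=0$. We shall contradict \eqref{max} by constructing an element of $\mathcal G$ that is positive at $x$.

Choose $\lambda>0$ with $\hh(x)-1/\lambda>\mu$. Since $\sigma$ never enters $I^-(x)$, Lemma \ref{l-cone} applies and gives a function $b$. As $I^+(\sigma(\lambda))\cap S=\emptyset$, we have $b\geq0$ on $S$ near $x$. Moreover, at $x$,
$$
-\tr_{e^\perp}\nabla^2b\geq\tr_{e^\perp}K-\frac m\lambda>m\mu .
$$
For $\alpha>0$, the function $-b+\alpha b^2$ has gradient $-e$ and Hessian $-\nabla^2b+2\alpha\,e\otimes e$ at $x$. For hyperplanes $P$ near $e^\perp$, the trace of this Hessian on $P$ exceeds $m\mu$, whatever $\alpha$ is. For the other hyperplanes, $\tr_P(e\otimes e)$ is bounded away from zero. Hence $\LL(-b+\alpha b^2)(x)>0$ if $\alpha$ is large.

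Let $d$ be the $g$-distance from $x$. Choose first $\eta>0$ and then $r>0$ small, and set
$$
v=-b+\alpha b^2+\eta\Big(\frac{r^2}8-d^2\Big).
$$
We can arrange that $\{d\leq r\}$ is a compact normal ball in $E$, on which $|b|\leq1/\alpha$ and $\LL v>0$. Then
$$
v(x)>0,\qquad v<0\ \text{ on }S\cap\{r/2\leq d\leq r\}.
$$
Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Let $\varphi\geq0$ be a smooth function, compactly supported in $\{d<r\}$ and equal to $1$ on $\{d\leq r/2\}$. Put $f=\varphi\,\chi(v)$, extended by zero to $M$.

Every point of $S$ has a neighbourhood on which either $f=\chi(v)$ or $f=0$. So there is an open set $U\supset S$ on which $\LL f\geq0$, with strict inequality where $f>0$. For every $\varepsilon>0$, it follows that $\LL(u+\varepsilon f)>0$ at the points of $C\cap U$ where $u+\varepsilon f>0$. On the compact set $C\setminus U$ we have $u>0$, so $\LL u$ has a positive lower bound there. Hence $\LL(u+\varepsilon f)>0$ on $C\setminus U$ for small $\varepsilon$. Thus $u+\varepsilon f\in\mathcal G$. Since $f(x)>0$, this contradicts \eqref{max}.
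\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $a)$ and $b)$ fail. By (F1), the universal cover of $X$ is $\RR\times\widetilde M$, and $\widetilde M$ is a Cauchy hypersurface in it. The hypotheses and past null completeness lift to this cover, and timelike curves lift with the same length. Since $a)$ fails, $\widetilde M$ is noncompact. We may therefore assume that $M$ itself is noncompact.

Fix $0<\mu<\inf_M\hh$ and $q\in I^-(M)$. Given any $p\in I^-(q)$, apply Proposition \ref{p-u} with $E=M$ and $C=B_p$. The resulting function $u$ is positive on $B_p$, and \eqref{hyp} holds there. In particular,
$$
W(q)=\Vol_\gamma\big(J^+(q)\cap J^-(M)\big)>0,
$$
which depends neither on $p$ nor on $u$. By Theorem \ref{t-BM}, the right-hand side of \eqref{bound} bounds the length of every past directed timelike curve from $q$. Every past inextendible timelike curve enters $I^-(M)$, so $c)$ holds.
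\end{proof}

\begin{proof}[Proof of Theorem \ref{t-end}]
Suppose that $\inf_E\hh>\mu>0$. By Theorem \ref{t-main}, $E\neq M$, so $\partial E\neq\emptyset$. The set
$$
Q=\{\sigma_{x,e}(1):\ x\in\partial E,\ |e|=1\}
$$
is a compact subset of $I^-(M)$. The function $q\mapsto\Vol_\gamma(I^+(q)\cap I^-(M))$ is positive on $Q$. It is lower semicontinuous by Fatou's lemma, because the chronological relation is open. So it has a lower bound $w_0>0$ on $Q$.

Let $T$ be larger than the right-hand side of \eqref{bound} with $W(q)$ replaced by $w_0$. Fix a smooth past directed unit timelike vector field $\xi$. By timelike completeness, the map $p(q)=\exp_q(T\xi)$ is defined and continuous on $Q$. Hence
$$
C=J^+(p(Q))\cap M
$$
is compact. Proposition \ref{p-u} gives a function $u$ satisfying \eqref{class}, and a point $q\in Q$ such that $u>0$ on $C\cap I^+(q)$.

Put $p=p(q)$. Since $B_p\cap\{u>0\}\subset C\cap E$, condition \eqref{hyp} holds. If $z\in I^+(q)\cap I^-(M)$, then $B_z$ is a nonempty subset of $C\cap I^+(q)$, so $z\in J^-(\{u>0\})$. Therefore $W(q)\geq w_0$. But $p$ and $q$ are joined by a timelike geodesic of length $T$, which contradicts Theorem \ref{t-BM}.
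\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\mathring K$ is traceless, every unit vector $e$ satisfies $\mathring K(e,e)\leq\sqrt{2/3}\,|\mathring K|=\frac23\Sigma H$. Hence
$$
\tr_{e^\perp}K=\frac23H-\mathring K(e,e)\geq\frac23(1-\Sigma)H,
$$
and $M$ is uniformly expanding. By Theorem \ref{t-main}, $M$ is compact with finite fundamental group. By Perelman's elliptization theorem \cite{MT}, it is diffeomorphic to a quotient of $\Sph^3$.
\end{proof}

\end{document}
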